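# Size of the diffusive range in anharmonic composite chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain whose bonds carry a spring and a viscous inclusion in parallel conserves momentum, yet it can obey Fourier's law over a wide range of lengths $L$. For harmonic springs this range was estimated perturbatively as $L\ll l_\nu^2/\eta$, with $l_\nu$ the viscous length and $\eta$ the lattice spacing. It was left open whether the effect is generic. This Letter shows that the range is larger, $L\ll l_\nu^3/\eta^2$, that this scale is sharp, and that it is the same for a general class of anharmonic springs. The result follows from matching upper and lower bounds on the linear-response conductance, which require neither weak anharmonicity nor convexity. For harmonic springs the full crossover function is also obtained.

## I. Introduction

In one dimension, momentum conservation is expected to invalidate Fourier's law, because long sound waves are weakly damped and carry heat across the whole sample [1–3]. Most proofs concern harmonic chains with a conservative noise. Their current correlation is not integrable [4], and their energy obeys a fractional heat equation, both on the infinite line [5] and between heat baths [6]. The stationary flux, proportional to $N^{-1/2}$ for $N$ atoms, was computed by a continuum expansion in [7]. For anharmonic chains there are Green–Kubo upper bounds [4], and a fluctuation theory when the anharmonicity is scaled to zero [8].

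A finite sample may nevertheless look normal. Diffusive windows have been found in stochastic gases [9] and nearly integrable chains [10], where they were explained by the conjecture that normal and anomalous fluxes add. A rigorous crossover is known for the energy correlations of an infinite harmonic lattice with exchange noise [11]. It occurs when the coupling is of order $N^{-1/3}$.

P. Olla [12] studied the problem in a composite chain, where harmonic springs act in parallel with viscous inclusions. An expansion about the purely viscous chain gave a relative correction to Fourier's law of order $\eta L/l_\nu^2$, and hence a diffusive range $L\ll l_\nu^2/\eta$. That paper asked whether an extended diffusive range is common to viscoelastic chains.

The purpose of this Letter is to answer that question for general spring potentials and to find the true size of the range. The estimate of [12] turns out to give the right order only for $L\lesssim l_\nu$. On longer chains the correction is of order $(\eta^2L/l_\nu^3)^{1/2}$, until it reaches order one. For harmonic springs the cubic scale could be anticipated from [11], or by equating the flux of [7] with the viscous flux. The main new point is that the scale is proved, from both sides, in an open chain with anharmonicity of fixed strength.

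The method combines known ideas. These are minimum entropy production for self-consistent reservoirs [13], variational principles for nonreversible dynamics [14,15], and the replacement of local functions by their long-wave parts [16]. Since the noise acts only on the momenta, the replacement is made here with explicit trial functions built from a Stein kernel [17].

## II. Outline of the model

Atoms $k=1,\dots,N$ of unit mass are joined by $n=N+1$ bonds $b=0,\dots,N$, and the two ends are fixed. Let $(\nabla p)_b=p_{b+1}-p_b$, with $p_0=p_{N+1}=0$, and put
$$u=\nabla q,\qquad v=\nabla p,\qquad f_b=V'(u_b),\qquad \Lambda=\nabla\nabla^T .$$
A vector that multiplies another vector without a dot acts componentwise. Each bond carries a spring with potential $V$ and an inclusion at temperature $T_b$:
$$dq=p\,dt,\qquad dp=-\nabla^T\big[(f+\gamma v)\,dt+\sqrt{2\gamma T}\,dW\big].\tag{1}$$
The $W_b$ are independent Wiener processes. In the stationary state, inclusion $b$ supplies the mean power
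$$Q_b=\gamma\big(\Lambda_{bb}T_b-\langle v_b^2\rangle_T\big).\tag{2}$$
The outer inclusions are the heat baths, $T_0=T_L$ and $T_N=T_R$. The other temperatures are fixed by $Q_b=0$, and the heat flux is $J=Q_0$. As in Eq. (1) of [12], the noise amplitude is set by the mean energy of the inclusion, so that energy is conserved on average.

The chain of [12] is the case $V=u^2/2$, $\gamma=1/(\sqrt2\,r)$, where $r=\eta/l_\nu$. In general we take $l_\nu\sim\gamma\eta$ and $L=N\eta$.

Call a function *tempered* if it is smooth and each of its derivatives grows at most polynomially. We assume only that $V$ is tempered and that $V''$ is bounded below by a positive constant outside some interval. This includes the Fermi–Pasta–Ulam–Tsingou $\alpha\beta$ potentials and double wells.

Set $T_R=1$ and $T_L=1+\tau$. To first order in $\tau$, write $T_b=1+\tau\theta_b$ and $J=G\tau$. The purely viscous chain has [12]
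$$G_0=\frac{\gamma}{2N},\qquad \theta^0_b=1-\frac bN .$$
We study the relative correction $\delta=G/G_0-1$.

**Main result.** There are positive constants $c,C,N_0$, depending only on $V$, such that for all $\gamma\ge1$ and $N\ge N_0$,
$$c\min(\varepsilon,1)\le\delta\le C(\varepsilon+\varepsilon^2),\qquad 
\varepsilon=\min\Big\{\frac N{\gamma^2},\sqrt{\frac N{\gamma^3}}\Big\},\tag{3}$$
and
$$\max_b|\theta_b-\theta_b^0|\le2\sqrt\delta .\tag{4}$$
In particular, for $N\geq N_0$, $G/G_0\to1$ if and only if $N/\gamma^3\to0$.

Below, $\lesssim$ denotes an inequality up to a constant depending only on $V$.

## III. The viscous contribution to the heat flux

Let $\langle\cdot\rangle$ be the Gibbs average at unit temperature. Write $|\cdot|$ for the Euclidean norm and $\|Z\|^2=\langle|Z|^2\rangle$. Define
$$\partial_b=\frac{\partial}{\partial u_b},\qquad D_b=\frac\partial{\partial p_{b+1}}-\frac\partial{\partial p_b},\qquad D^*Z=\sum_b(v_b-D_b)Z_b ,$$
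omitting derivatives with respect to $p_0$ and $p_{N+1}$. Then $\langle F\,D^*Z\rangle=\langle DF\cdot Z\rangle$. The equilibrium generator is
$$\mathcal L=\mathcal A-\gamma D^*D,\qquad \mathcal A=v\cdot\partial-f\cdot D ,$$
where $\mathcal A$ is antisymmetric and odd under $p\to-p$.

For any profile $\theta$, the stationary density relative to equilibrium is $1+\tau h$ to first order. Here $h$ is the tempered solution of $-\mathcal L^*h=\gamma D^*(\theta v)$ with zero mean (Supplement A). Equivalently,
$$\mathcal Ah=\gamma D^*Y,\qquad Y=\theta v-Dh .\tag{5}$$
Equation (2) gives $Q=\tau\,\mathcal O\theta$ for a matrix $\mathcal O$. This matrix is symmetric, because $p\to-p$ exchanges $\mathcal L$ and $\mathcal L^*$ and preserves $v_b^2$. Multiplying (5) by $h$ gives $\langle Dh\cdot Y\rangle=0$, so
$$\mathcal G(\theta):=\theta\cdot\mathcal O\theta=\gamma\langle\theta v\cdot Y\rangle=\gamma\|Y\|^2 .\tag{6}$$
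The conditions $Q_b=0$ are the equations for the minimum of this form. Hence
$$G=\min\{\mathcal G(\theta):\theta_0=1,\ \theta_N=0\}.$$

To separate the viscous flux, define
$$d_k=\theta_{k-1}-\theta_k,\qquad \hat\theta_k=\tfrac12(\theta_{k-1}+\theta_k),\qquad (Pp)_b=\tfrac12(p_b+p_{b+1}).$$
The weighted energy $E_\theta=\frac12\sum_k\hat\theta_kp_k^2+\sum_b\theta_bV(u_b)$ satisfies
$$DE_\theta=\theta v-a,\qquad \mathcal AE_\theta=f\cdot a,\qquad a=P(d\,p).\tag{7}$$
Thus $Y=a-D\xi$, with $\xi=h-E_\theta$.

Two kinds of fields are annihilated by $D^*$ and are therefore orthogonal to all gradients.

The first is $a^0=Pp/N$, the field $a$ of the linear profile; indeed $v\cdot Pp$ telescopes to zero. If $\theta_0-\theta_N=1$, then $\langle a\cdot a^0\rangle=\|a^0\|^2=1/(2N)$. Hence $Y'=Y-a^0$ is orthogonal to $a^0$, and for the minimizing profile
$$\delta=2N\|Y'\|^2 .\tag{8}$$

The second is $X^y_b=y_{b+1}v_{b+1}-y_bv_{b-1}$, where $y\in\mathbb R^N$ and $y_0=y_{N+1}=0$. This is an antisymmetric matrix applied to $v$, so $D^*X^y=0$. Moreover $\|X^y\|^2\le8|y|^2$, and
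$$\langle Y\cdot X^y\rangle=\langle a\cdot X^y\rangle=\langle\theta v\cdot X^y\rangle=-y\cdot d .$$
It follows that $|d|^2\le8\|Y\|^2$, so the minimizer exists and is unique. Subtracting the same identity for $a^0$, with $d^0_k=1/N$, gives
$$|d-d^0|\le\sqrt8\,\|Y'\|,\qquad \|D\xi\|\le\|a-a^0\|+\|Y'\|\le3\|Y'\| .\tag{9}$$
Here we used $\|a-a^0\|^2=|d-d^0|^2/2$. Equations (8) and (9) and the Schwarz inequality prove (4).

## IV. The effect of elasticity: upper bound

Take $\theta=\theta^0$ throughout this section. Let $U=E_\theta-\phi$, with $\phi$ tempered and even in $p$. Suppose that $\mathcal AU=D^*Z$ for a field $Z$ that is even in $p$. By (5),
$$\langle Y\cdot(\theta v-DU)\rangle=\|Y\|^2+\gamma^{-1}\langle(\mathcal Ah)(h-U)\rangle
=\|Y\|^2+\gamma^{-1}\langle Dh\cdot Z\rangle .$$
Parity gives $\langle Dh\cdot Z\rangle=-\langle Y\cdot Z\rangle$. Therefore $\|Y\|\le\|a^0+D\phi+Z/\gamma\|$. The three fields are mutually orthogonal, so
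$$\delta\le2N\big(\|D\phi\|^2+\gamma^{-2}\|Z\|^2\big).\tag{10}$$

We will choose $\phi$ to remove the energy of waves longer than a scale $\ell$. A wave of length $\ell$ is damped in a time of order $\ell^2/\gamma$ and crosses the chain in a time of order $N$. This suggests the choice $\ell=\sqrt{N\gamma}$.

### A. Notation and static estimates

Adding a linear term to $V$ does not change (1). We may therefore assume that the probability measure $\nu(du)\propto e^{-V(u)}du$ has zero mean. Let $c_s^{-2}$ be its variance, and define
$$\psi(u)=c_s^2\,e^{V(u)}\int_u^\infty y\,e^{-V(y)}dy-1 .$$
The function $\psi$ is tempered and has zero mean under $\nu$ (Supplement B). With $\psi_b=\psi(u_b)$, differentiation gives
$$w_b:=c_s^2u_b-f_b=\psi_bf_b-\psi_b' .\tag{11}$$
Thus $w$ measures the nonlinear part of the force. For a matrix $B$ acting on bonds, define
$$w^B_b=\psi_b(Bf)_b-B_{bb}\psi'_b .$$
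This is linear in $B$, and it equals $w$ when $B$ is the identity.

Fix $1\le\ell\le N$. Say that a matrix has *size* $\beta$ if $|B_{xy}|\lesssim\beta e^{-c|x-y|/\ell}$, where the indices may be sites or bonds. Such a matrix has operator norm $\lesssim\ell\beta$. A product of matrices of sizes $\beta$ and $\beta'$ has size $\ell\beta\beta'$.

Supplement B proves two estimates. First, if $B$ has size $\beta$, then
$$\|(Bp)_x\|,\ \|(Bu)_x\|,\ \|(Bf)_x\|,\ \|w^B_x\|\lesssim\beta\sqrt\ell .\tag{12}$$
Second, if $B'$ has size $\beta'$ and $\beta\beta'=\ell^{-2}$, then
$$\|(B'w^B)_x\|\lesssim\ell^{-1},\qquad 
\|\partial_b(B'w^B)_x\|\lesssim\ell^{-3/2}e^{-c|x-b|/\ell}.\tag{13}$$

We use the smoothing operators
$$M=(1+\ell^2\Lambda)^{-1},\qquad M_s=(1+\ell^2\nabla^T\nabla)^{-1},\qquad \Theta=\ell^2M\nabla .$$
They satisfy $\nabla M_s=M\nabla$ and $\Theta\nabla^T=1-M$. The kernels of $M$ and $M_s$ are image sums of $(1+4\ell^2)^{-1/2}z^{|x-y|}$, where $z<1$ and $z+z^{-1}=2+\ell^{-2}$. Consequently $M$ and $M_s$ have size $1/\ell$, and $\Theta$ has size $1$.

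### B. The trial function

Suppose first that $N\le\gamma$, and take $\phi=0$. Since $p_k=\sum_{b<k}v_b$, we have $Pp=R_0v$ with $|(R_0)_{bb'}|\le1$. Equation (7) allows $Z=R_0^Tf/N$, and (12) with $\ell=N$ gives $\|Z\|\lesssim1$. By (10), $\delta\lesssim N/\gamma^2=\varepsilon$.

Now suppose that $N\ge\gamma$. Put
$$\bar v=Mv,\qquad S=M\theta M,\qquad S'=M\theta(1-M),\qquad g=Sv ,$$
where $\theta$ acts as a diagonal matrix. Both $S$ and $S'$ have size $1/\ell$. By (12), the Gaussian variables $\bar v_b$ and $g_b$ have variance $\lesssim\ell^{-3}$. Take $\phi=\phi_1+\phi_2$, with
$$\phi_1=\tfrac12\sum_k\hat\theta_k(M_sp)_k^2+\tfrac12c_s^2\,u\cdot Su,\qquad 
\phi_2=\ell^2\sum_bg_b\bar v_b\psi_b .\tag{14}$$

Using $\nabla(\hat\theta p)=\theta v-Pp/N$, we find
$$D\phi_1=g-\frac{MPM_sp}N,\qquad 
\mathcal A\phi_1=g\cdot w+\frac{f\cdot MPM_sp}N .\tag{15}$$
The term $g\cdot w$ is due to anharmonicity, and $\phi_2$ is designed to cancel it.

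Since $\mathcal Av=-\Lambda f$ and $D_bv_{b'}=\Lambda_{b'b}$,
$$\ell^2\mathcal A\bar v=-(1-M)f,\qquad \ell^2\mathcal Ag=-S'f,$$
$$\ell^2D_b\bar v_{b'}=(1-M)_{b'b},\qquad \ell^2D_bg_{b'}=S'_{b'b}.$$
The action of $\mathcal A$ on the factor $\psi_b$ in $\phi_2$ produces
$$\ell^2\sum_bg_b\bar v_b\psi_b'v_b=D^*(\ell^2g\bar v\psi')+\sum_b\big[g_b(1-M_{bb})+\bar v_bS'_{bb}\big]\psi_b' .$$
Adding the action on the other two factors gives
$$\mathcal A\phi_2=-g\cdot(w-w^M)-\bar v\cdot w^{S'}+D^*(\ell^2g\bar v\psi').\tag{16}$$

It remains to treat the current left after smoothing. Write $P-MPM_s=(1-M)P+MP(1-M_s)$ and use $\nabla^TP=-P^T\nabla$. This gives
$$(P-MPM_s)p=Rv,\qquad R=MP\Theta^T-\Theta P^T ,$$
and $R$ has size $1$. For any field $\zeta(u)$ we have $v\cdot\zeta=D^*\zeta$. Equations (7), (15) and (16) therefore give $\mathcal AU=D^*Z$, with
$$Z=\frac{R^Tf}N-Sw^M+Mw^{S'}-\ell^2g\bar v\psi' .$$
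This field is even in $p$.

By (12), the first term has squared norm $\lesssim\ell/N$. By (13), the next two have squared norm $\lesssim N/\ell^2$. The last term obeys the same bound, since $p$ and $u$ are independent. Finally,
$$D\phi_2=S'^T(\bar v\psi)+(1-M)(g\psi).$$
Both matrices here have bounded operator norm, so with (15) we get $\|D\phi\|^2\lesssim N/\ell^3$. Substitution in (10) yields
$$\delta\lesssim\frac{N^2}{\ell^3}+\frac\ell{\gamma^2}+\frac{N^2}{\gamma^2\ell^2}.\tag{17}$$
For $\ell=\sqrt{N\gamma}$ the right side equals $2\varepsilon+\varepsilon^2$. This proves the upper bound in (3).

## V. The effect of elasticity: lower bound

Let $\theta$ now be the minimizing profile. Consider an odd trial function $\mathcal W=p\cdot X(u)$, and suppose that $\mathcal A\mathcal W=D^*Z$. Multiply (5) by $\mathcal W$, and use $D\mathcal W=\nabla X$, $D^*a^0=0$ and $h=E_\theta+\xi$. The result is
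$$\gamma\langle\nabla X\cdot Y'\rangle=\sum_kd_ki_k-\langle D\xi\cdot Z\rangle,\qquad 
i_k=\tfrac12\langle X_k(f_{k-1}+f_k)\rangle .$$
By (9),
$$\Big|\frac1N\sum_ki_k\Big|\le\|Y'\|\big(\gamma\|\nabla X\|+3\|Z\|+3|i|\big).\tag{18}$$

### A. A divergence-free trial field

Take $\ell=\frac13\min(N,\sqrt{N\gamma})$, which is large when $N_0$ is large. Choose a smooth nonzero function $\chi\ge0$ supported in $[\frac13,\frac23]$. Choose also a smooth odd function $\kappa$ supported in $[-1,1]$, with $\kappa'(0)=1$. Set
$$K(x,y)=\chi\Big(\frac{x+y}{2N}\Big)\,\kappa\Big(\frac{y-x}\ell\Big).$$
On the sites, $K$ is an antisymmetric matrix that vanishes near the ends. The matrix $F=\nabla K$ has size $1/\ell$. The matrix $\Xi=\nabla K\nabla^T$ is antisymmetric and has size $\ell^{-2}$.

With $\psi$ acting as a diagonal matrix, define
$$\Omega=K-F^T\psi\,\Theta+\Theta^T\psi F,\qquad 
X_x=\sum_y\partial^*_{q_y}\Omega_{xy},\qquad \partial_{q_y}^*=(\nabla^Tf)_y-\partial_{q_y}.$$
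The operators $\partial^*_{q_y}$ commute and $\Omega$ is antisymmetric, so $\sum_x\partial_{q_x}^*X_x=0$. Consequently
$$\mathcal A\mathcal W=\sum_{x,y}(p_xp_y-\delta_{xy})\,\partial_{q_y}X_x .\tag{19}$$
The three terms of $\Omega$ contribute $-F^Tf$, $-F^Tw^{1-M}$ and $\Theta^Tw^\Xi$ to $X$. By (11),
$$X=X^0+X^1,\qquad X^0=-c_s^2F^Tu,\qquad X^1=F^Tw^M+\Theta^Tw^\Xi .$$
Both terms of $X^1$ are covered by (13).

### B. The terms of Eq. (18)

First, $\nabla X=c_s^2\,\Xi u-\Xi w^M+(1-M)w^\Xi$. Equation (12) and the operator norm bounds give
$$\|\nabla X\|^2\lesssim N/\ell^3 .\tag{20}$$

Next, the contribution of $X^1$ to (19) is $D^*Z^1$, with $Z^1_b=\sum_xp_x\partial_bX^1_x$. By (13), $\|Z^1\|^2\lesssim N/\ell^2$.

The contribution of $X^0$ is $-c_s^2(v\cdot Fp-\langle v\cdot Fp\rangle)$. The bond matrix $\hat K_{bb'}=K(b+\frac12,b'+\frac12)$ is antisymmetric, so $v\cdot\hat Kv=0$. We may therefore replace $F$ by $R'=F-\hat K\nabla$, whose entries are
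$$R'_{by}=\big[K(b+1,y)-K(b+\tfrac12,y-\tfrac12)\big]+\big[K(b+\tfrac12,y+\tfrac12)-K(b,y)\big].$$
Within each bracket the argument of $\kappa$ is the same. Hence $R'$ has size $1/N$. With $Z=-c_s^2R'p+Z^1$ we obtain
$$\|Z\|^2\lesssim\ell/N+N/\ell^2 .\tag{21}$$

Finally, let $f^{\rm av}=n^{-1}\sum_bf_b$. Integration by parts on the hyperplane $\sum_bu_b=0$ gives, for tempered $\varphi(u)$,
$$\langle\varphi f_b\rangle=\langle\partial_b\varphi\rangle-\frac1n\sum_{b'}\langle\partial_{b'}\varphi\rangle+\langle\varphi f^{\rm av}\rangle .$$
By exchangeability and the constraint, $\langle u_{b'}f^{\rm av}\rangle=0$, so $\langle u_{b'}f_b\rangle=\delta_{bb'}-1/n$. The columns of $F$ sum to zero, and therefore $\langle X_k^0f_b\rangle=-c_s^2F_{bk}$.

For $\varphi=X^1_k$, all three terms are $O(\ell^{-3/2})$. This follows from (13) and from $\|f^{\rm av}\|\lesssim n^{-1/2}$, a case of (B1). Thus
$$i_k=\tfrac12c_s^2\,(K_{k-1,k}+K_{k,k+1})+O(\ell^{-3/2})=\frac{c_s^2\chi(k/N)}\ell+O(\ell^{-3/2}).$$
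For $N_0$ large enough, the left side of (18) is at least $c/\ell$, while $|i|^2\lesssim N/\ell^2$.

Equations (8), (18), (20) and (21) now give
$$\delta\gtrsim\Big(\frac{\gamma^2}\ell+\frac{\ell^3}{N^2}+1\Big)^{-1}.$$
Our choice of $\ell$ satisfies $\ell^3/N^2\le\gamma^2/\ell=3/\varepsilon$. This proves the lower bound in (3).

## VI. The crossover for harmonic springs

Let $V=u^2/2$. The covariances are now linear in the $T_b$, and $\langle v_b^2\rangle_T$ is a nonnegative combination of them. Hence $0\le\theta_b\le1$ by the maximum principle, and $J=G(T_L-T_R)$ holds for arbitrary bath temperatures.

The eigenvalues of $\Lambda$ are $\lambda_j=4\sin^2(\pi j/2n)$, for $j=0,\dots,N$. Its eigenvectors are proportional to $\cos[\pi j(b+\frac12)/n]$. Let $T_{jl}$ and $\theta_{jl}$ be the matrix elements of the diagonal matrices $T$ and $\theta$ in this basis.

For the normal modes $j,l\ge1$, put $\Pi=\langle p_jp_l\rangle_T$, $I=\langle q_jp_l\rangle_T=-\langle p_jq_l\rangle_T$ and $H=\langle q_jq_l\rangle_T$. Stationarity requires
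$$\Pi=\lambda_l(H+\gamma I)=\lambda_j(H-\gamma I),$$
$$(\lambda_j-\lambda_l)I+\gamma(\lambda_j+\lambda_l)\Pi=2\gamma\sqrt{\lambda_j\lambda_l}\,T_{jl}.$$
Solving for $\Pi$ and using (2) gives the exact formula $\mathcal G(\theta)=\gamma\sum_{j,l}\omega_{jl}\theta_{jl}^2$. Here $\omega_{jj}=0$ and, for $j\ne l$,
$$\omega_{jl}=\frac{(\lambda_j-\lambda_l)^2}{\lambda_j+\lambda_l}\left[\frac12+\frac{2\lambda_j\lambda_l}{2\gamma^2\lambda_j\lambda_l(\lambda_j+\lambda_l)+(\lambda_j-\lambda_l)^2}\right].\tag{22}$$

Now let $N\to\infty$ with $N/\gamma^3\to s\in(0,\infty)$. Fix $m\ge1$, and put $l=j+m$, $x=\pi j/n$ and $z=\pi m/n$.

The first term of (22) is $O(z^2)$ and is asymptotic to $z^2\cos^2(x/2)$ for $0<x<\pi$. The second is at most $C\min\{(x+z)^2,\ z^2/[\gamma(x+z)]^2\}$. On the scale $x\sim\sqrt{z/\gamma}\gg1/n$ it is asymptotic to $x^2z^2/(\gamma^2x^4+z^2)$. Dominated convergence and $\int_0^\infty y^2(1+y^4)^{-1}dy=\pi/\sqrt8$ give
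$$2N\sum_j\omega_{j,j+m}\to\mu_m:=\pi^2m^2+\sqrt{s/2}\,(\pi m)^{3/2}.\tag{23}$$
Any fixed number of terms at either end of the sum may be dropped, since each is $O(N^{-2})$.

Expand $\theta_b=\sum_{m=0}^Nt_m\cos[\pi m(b+\frac12)/n]$. For distinct $j,l\ge1$,
$$\theta_{jl}=\tfrac12(t_{|j-l|}+t_{j+l}),$$
with the conventions $t_n=0$ and $t_{2n-m}=-t_m$. The boundary values require $2\sum_{m\ \rm odd}t_m\cos(\pi m/2n)=1$. If only finitely many fixed coefficients are nonzero, (23) shows that
$$\mathcal G(\theta)/G_0\to\tfrac12\sum_{m\ge1}\mu_mt_m^2 .\tag{24}$$
Thus $\limsup G/G_0$ is at most the minimum of the right side of (24) subject to $2\sum_{m\ \rm odd}t_m=1$.

For the converse, the true minimizers obey $|d|^2\le8G/\gamma=O(1/N)$. This means that $\sum_mm^2t_m^2$ is bounded. Along a subsequence each $t_m$ converges, and the constraint passes to the limit.

In the nonnegative sum for $\mathcal G$, keep only the pairs with $|j-l|\le m_0$ and $j_0\le j,l\le N-j_0$. For these pairs $t_{j+l}=O(1/j_0)$. Let $N$, then $j_0$, then $m_0$ tend to infinity. This shows that $\liminf G/G_0$ is at least the same minimum. Evaluating the minimum gives
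$$\frac G{G_0}\to\Phi(s)=\left[8\sum_{m\ \rm odd}\frac1{\pi^2m^2+\sqrt{s/2}\,(\pi m)^{3/2}}\right]^{-1}.\tag{25}$$

For small $s$, $\Phi-1\simeq(4\sqrt2-1)\zeta(5/2)\pi^{-5/2}\sqrt s$, in agreement with (3). For large $s$,
$$G_0\Phi\simeq\frac{\pi^{3/2}}{8(\sqrt8-1)\zeta(3/2)\sqrt{\gamma N}},$$
which is the anomalous conductance found in [7].

## VII. Conclusion

In physical units, Eq. (3) says that the relative correction to Fourier's law is, up to constants depending only on the potential,
$$\frac{\delta J}J\asymp
\begin{cases}\eta L/l_\nu^2, & L\lesssim l_\nu,\\[2pt] (L/l_\kappa)^{1/2}, & l_\nu\lesssim L\lesssim l_\kappa,\end{cases}
\qquad l_\kappa=\frac{l_\nu^3}{\eta^2}.$$
The diffusive range exceeds the estimate of [12] by the factor $l_\nu/\eta$, and it cannot be enlarged further. It is shared by all the harmonic and anharmonic chains considered here. In the continuum limit $\eta\to0$, with $L$, $l_\nu$ and $V$ fixed, each of them obeys Fourier's law with a relative error of order $\eta$.

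For anharmonic springs, the results concern linear response and inclusions that conserve energy on average. Beyond $l_\kappa$, the lower bound shows only that the conductance exceeds its viscous value by a fixed fraction. The growth exponent in that regime, and the anharmonic analogue of (25), are not determined here.

## Supplemental Material

### A: Existence of the linear response

The constants in this section may depend on $N$ and $\gamma$. The assumption on $V$ implies $uV'\ge V+cu^2-C$. Let $\mathcal H$ be the Hamiltonian and $\mathcal L_T$ the generator of (1). For small $\beta>0$, the coercive function
$$\mathcal V=\mathcal H+\beta\big(q\cdot p+\tfrac12\gamma|u|^2\big)$$
satisfies $\mathcal L_T\mathcal V\le-c\mathcal V+C$, locally uniformly in $T$. Since the noise acts on all momenta, there is a unique stationary state, and its moments are locally bounded in $T$ [18].

At equilibrium, use the variables $(\nabla^T\nabla)^{1/2}q$ and $(\nabla^T\nabla)^{-1/2}p$. Equation (1) becomes
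$$dq=\partial_p\mathcal H\,dt,\qquad dp=-(\partial_q\mathcal H+\gamma\,\partial_p\mathcal H)\,dt+\sqrt{2\gamma}\,dW .$$
Here $\mathcal H$ is tempered, $\partial_p^2\mathcal H$ is constant and positive definite, and $\mathcal V$ is a Lyapunov function.

For such systems Talay [19] proved the following. If $F$ is tempered and $\langle F\rangle=0$, then $e^{t\mathcal L}F$ and each of its derivatives are bounded by a polynomial times $e^{-ct}$. Hence $-\mathcal L\varphi=F$ has a tempered solution. The same holds for $\mathcal L^*$, by $p\to-p$.

Since $\mathcal L_T=\mathcal L+\gamma\tau\sum_b\theta_bD_b^2$, stationarity gives
$$\langle F\rangle_T=\gamma\tau\sum_b\theta_b\langle D_b^2\varphi\rangle_T .$$
Apply the same identity to $D_b^2\varphi-\langle D_b^2\varphi\rangle$ and integrate by parts. This yields
$$\langle F\rangle_T=\gamma\tau\langle\varphi\,D^*(\theta v)\rangle+O(\tau^2)=\tau\langle hF\rangle+O(\tau^2),$$
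as used in Sec. III.

### B: Static estimates

For large positive $u$ we have $V'\ge1$ on $[u,\infty)$, so $0\le\psi+1\le c_s^2(u+1)$. Since $\nu$ has zero mean, the integral defining $\psi$ can also be written over $(-\infty,u]$, with a minus sign. This gives the corresponding bound for negative $u$. Equation (11) then bounds all derivatives of $\psi$ by polynomials. Multiplying (11) by $u$ and integrating against $\nu$ gives $\int\psi\,d\nu=0$. Thus $u$, $f$ and $\psi$ are all centered under $\nu$.

At equilibrium the $p_k$ are independent standard Gaussians, independent of $u$. The law of $u$ is $\nu^{\otimes n}$ conditioned on $\sum_bu_b=0$.

Let $\rho_j$ be the density of a sum of $j$ independent $\nu$-variables. The local limit theorem for bounded densities of finite variance [20] gives $\sup\rho_j\lesssim j^{-1/2}$ and $\rho_n(0)\gtrsim n^{-1/2}$. The joint law of any $m\le3n/4$ bonds has density $\rho_{n-m}(-\sum u_b)/\rho_n(0)$ with respect to $\nu^{\otimes m}$. This density is therefore bounded by a constant. In particular, all one-bond moments are bounded uniformly in $n$.

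Divide the bonds into three nearly equal groups. A linear or bilinear sum splits into at most nine pieces, each involving at most two groups. For $n\ge16$, the moments of each piece are bounded by a constant times their values under the product measure. Hence, for tempered functions $\varphi,\tilde\varphi$ centered under $\nu$ and arbitrary coefficients $y_b$, $A_{bb'}$,
$$\Big\langle\Big(\sum_by_b\varphi(u_b)\Big)^4\Big\rangle^{1/4}\lesssim|y|,\tag{B1}$$
$$\Big\|\sum_{b,b'}A_{bb'}\varphi(u_b)\tilde\varphi(u_{b'})\Big\|\lesssim\Big(\sum_{b,b'}A_{bb'}^2\Big)^{1/2}+\sum_b|A_{bb}| .\tag{B2}$$

A row of a matrix of size $\beta$ has Euclidean norm $\lesssim\beta\sqrt\ell$. Thus (B1) and Hölder's inequality prove (12).

For (13), apply (B2) with $A_{bb'}=B'_{xb}B_{bb'}$. Both terms on the right are $\lesssim1/\ell$. The remaining part $\sum_bB'_{xb}B_{bb}\psi'_b$ is also $\lesssim1/\ell$, by the triangle inequality. This proves the first bound.

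For the second bound, write
$$\partial_b(B'w^B)_x=B'_{xb}\big[\psi_b'(Bf)_b-B_{bb}\psi_b''\big]+V''(u_b)\sum_{b'}B'_{xb'}B_{b'b}\psi_{b'} .$$
By (B1) and Hölder's inequality, each term has norm $\lesssim\beta\beta'\sqrt\ell\,e^{-c|x-b|/\ell}$. Since $\beta\beta'=\ell^{-2}$, this completes the proof of (13).
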